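\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defn}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Shv}{\on{Shv}}
\newcommand{\coeff}{\mathsf{coeff}}
\newcommand{\Poinc}{\mathsf{Poinc}}
\newcommand{\Av}{\mathsf{Av}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\Wh}{\mathcal{W}h}
\newcommand{\Hess}{\on{Hess}}
\newcommand{\Lie}{\on{Lie}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
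\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{An optimal Sturm bound for the extended Whittaker coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beraldo proved that the extended Whittaker coefficient functor on $\Bun_G$ is fully faithful for $G=GL_n$ and $G=PGL_n$. This functor records coefficients of all degrees. For every connected reductive group $G$, we determine exactly which of its finite truncations admit an inversion formula. For instance, let $G_\ad$ be simple and consider $D$-modules on the stable locus. The identity functor is a direct summand of the Poincar\'e series of the coefficients of type $\le\lambda$ if and only if one of these types is effective of total degree at least $\dim\Bun_{G_\ad}$. The theorem allows level structure, and it holds for $\ell$-adic sheaves in characteristic greater than twice the Coxeter number. It follows that a cuspidal sheaf is determined by its coefficients up to an explicit degree, linear in the genus and in the level.
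\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$, a smooth complete connected curve $X$ of genus $g$, and a connected reductive group $G$ which is not a torus. Choose a Borel subgroup $B=TN$, with simple roots $\alpha_i$, and put $N':=[N,N]$. Let $h$ be the largest Coxeter number of a simple factor of $G_\ad$. We assume that $\on{char}k=0$ or $\on{char}k>2h$. For an effective divisor $D$, possibly zero, $\Bun$ denotes the stack of $G$-bundles on $X$ trivialized along $D$.

In \cite{Be}, Beraldo constructs the functor $\coeff_{G,\ext}$ from $D$-modules on $\Bun_G$ to the extended Whittaker category. His main theorem is that it is fully faithful for $GL_n$ and $PGL_n$. In particular, a sheaf can be recovered from the totality of its Whittaker coefficients. The subject of this paper is how many of these coefficients are needed.

\subsection{A function theoretic analogy}

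\subsubsection{}
A modular form is determined by its $q$-expansion. Sturm's bound \cite{St} says more: an explicit finite number of coefficients is enough. We look for the geometric counterpart of this refinement.

\subsubsection{}
Over a function field $K$, the extended coefficient of an automorphic function consists of its integrals against all characters of $N(K)\backslash N(\mathbb A)$. By Fourier inversion on $N/N'$, this is the same information as its integral over $N'(K)\backslash N'(\mathbb A)$, a function on pairs (bundle, generic $B$-reduction). Such a pair has a \emph{type}, namely the coweight $\lambda$ that records the degree of the reduction. At level $D$, the characters which contribute in type $\lambda$ are tuples of sections of line bundles of degrees
\[
d_i(\lambda,D):=\la\alpha_i,\lambda\ra+2g-2+\deg D.
\]
The zeros of these sections are the divisors that index the usual Whittaker coefficients.

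\subsection{What is done in this paper}

\subsubsection{}
Restricting to the types $\le\lambda$ gives a truncated coefficient functor and its left adjoint,
\[
\Poinc^\lambda:\Wh^\lambda\rightleftarrows\Shv(\Bun):\coeff^\lambda .
\]
They are defined in Section \ref{sec:wh}, using a single Drinfeld compactification. In the setting of \cite{Be}, $\coeff^\lambda$ is a restriction of $\coeff_{G,\ext}$. For an open substack $j:U\hookrightarrow\Bun$, put $\coeff^\lambda_U:=\coeff^\lambda\circ j_*$ and $\Poinc^\lambda_U:=j^*\circ\Poinc^\lambda$, and let
\[
\varepsilon^\lambda_U:\Poinc^\lambda_U\circ\coeff^\lambda_U\longrightarrow\id_{\Shv(U)}
\]
be the counit. An \emph{inversion formula} is a natural transformation $s$ with $\varepsilon_U^\lambda\circ s\simeq\id$.

\begin{defn}
An effective divisor $E$ is \emph{admissible} if $2g-2+\deg E>0$ and, when $\on{char}k>0$, also $\deg E\ge4$. A coweight $\mu$ is \emph{$E$-large} if $d_i(\mu,E)\ge0$ for all $i$ and, for every simple factor $H$ of $G_\ad$,
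\[
\sum_{\alpha_i\text{ a root of }H}d_i(\mu,E)\ \ge\ (g-1)\dim H+|R^+_H|\deg E .
\]
Here $R_H^+$ is the set of positive roots of $H$.
\end{defn}

We also use the notion of an \emph{$E$-separated} open substack (Definition \ref{def:sep}). Every nonempty quasi-compact open substack of a component of $\Bun$ is $E$-separated once $\deg E$ is large. In characteristic zero and genus $\ge2$, the stable locus of a component is $E$-separated for every $E$, including $E=0$.

\begin{thm}[Main Theorem]\label{thm:main}
Let $E\ge D$ be admissible, let $U\subseteq\Bun$ be $E$-separated, and let $\lambda$ be a coweight lying over the component of $U$.
\begin{itemize}
\item[(a)] If $\lambda\ge\mu$ for some $E$-large $\mu$, then $\varepsilon^\lambda_U$ admits an inversion formula.
\item[(b)] If $E=D$ and there is no such $\mu$, then some constructible $\cF\in\Shv(U)$ is not a direct summand of $\Poinc_U^\lambda\coeff^\lambda_U(\cF)$.
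\end{itemize}
\end{thm}

For $E=D$ this is an exact criterion. If $E=D=0$ and $G_\ad$ is simple, the threshold is
\[
\sum_i d_i\ \ge\ \dim\Bun_{G_\ad},
\]
which equals $(n^2-1)(g-1)$ for $GL_n$ and $248(g-1)$ for $E_8$.

\subsubsection{}
Given an inversion formula $s$, every morphism $u$ in $\Shv(U)$ is recovered from its truncated coefficient:
\begin{equation}\label{eq:recover}
u\simeq\varepsilon^\lambda_U\circ\Poinc_U^\lambda\coeff_U^\lambda(u)\circ s .
\end{equation}
Combined with the main theorem of \cite{Be}, this gives the following sharpening of it.

\begin{cor}\label{cor:gln}
Let $\on{char}k=0$, $D=0$ and $G=GL_n$ or $PGL_n$. Let $U,\lambda$ be as in Theorem \ref{thm:main}(a), and let $\cF_1,\cF_2$ be $D$-modules on $U$. Every morphism $\coeff_{G,\ext}(j_*\cF_1)\to\coeff_{G,\ext}(j_*\cF_2)$ is determined by its restriction to the types $\le\lambda$. The morphism $\cF_1\to\cF_2$ that induces it is computed from this restriction by \eqref{eq:recover}.
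\end{cor}

For arbitrary $G$ and $D$ we obtain a Sturm bound for cuspidal sheaves.

\begin{cor}\label{cor:cusp}
Put $M:=(h-1)(2gh+\deg D)$. Let $E\ge D$ have degree $2M+4$, and let $\lambda$ be $E$-large. On cuspidal sheaves supported on the component of $\lambda$, the functor $\coeff^\lambda$ is conservative and split injective on $\on{Hom}$ complexes. Such a sheaf $\cF$ is constructible if and only if $\coeff^\lambda(\cF)$ is.
\end{cor}

In each component, $\lambda$ can be chosen with $\sum_i d_i(\lambda,D)\le C_G\,(g+\deg D+1)$, where $C_G$ depends only on $G$.

\subsection{The main geometric idea}

The functor $\Poinc^\lambda\circ\coeff^\lambda$ performs two integrations. The first is over a unipotent stack attached to a $B$-reduction. The second is over a projective space of reductions. The unit section of the unipotent stack has a Gysin map, and the space of reductions has a fundamental class. Together they produce a transformation $\id\to\Poinc_U^\lambda\circ\coeff_U^\lambda$, whose composite with the counit is multiplication by an Euler number.

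A Higgs field $\varphi$ defines a section of the vector bundle in question. Its zeros are the reductions for which $\varphi$ annihilates $\Lie N'$. If the type is minimal, a generic $\varphi$ has no zeros on the boundary, and so the Euler number cannot vanish. Whether there are zeros at all is a question about Abel--Jacobi maps into a Hitchin fiber. The threshold in Theorem \ref{thm:main} is the dimension of that fiber.

\subsection{Relation to earlier work}

\subsubsection{}
Gaitsgory conjectured that $\coeff_{G,\ext}$ is fully faithful for all $G$ \cite[Conjecture 8.2.9]{Ga}. For unramified $D$-modules and general $G$, F\ae rgeman and Raskin \cite{FR} proved that the totality of the nondegenerate coefficients is conservative on cuspidal, and even on tempered, objects. The geometric Langlands conjecture has since been proved \cite{GR1}. See \cite{Bo} for twisted $D$-modules and \cite{GR2} for positive characteristic. These results use coefficients of all degrees. We know of no earlier inversion formula for general $G$ in bounded degree. Our proof of Theorem \ref{thm:main} does not use any of these results.

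\subsubsection{}
Several ingredients come from elsewhere. The link between Whittaker coefficients and the Kostant section is central in \cite{FR}. The reductions counted below are Arinkin's degenerate oper structures on Higgs bundles; he proves in \cite{Ar} that they exist in some degree. The number $\dim\Bun_G$ is the familiar number of apparent singularities in separation of variables; see \cite{FGT}, and \cite{SoV} for its relation with Whittaker coefficients. The groupoids of Section \ref{sec:wh} are modelled on \cite{FGV}. Splitting a trace map by an Euler class is the classical idea of the transfer.

\subsubsection{}
We prove the splitting of the counit, not its invertibility. In particular, we do not prove Gaitsgory's conjecture for any new group. Optimality is proved for Theorem \ref{thm:main} with $E=D$, and is not claimed for the constant in Corollary \ref{cor:cusp}.

\section{Notation and background}

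\subsection{Sheaves}

\subsubsection{}
The symbol $\Shv$ stands either for $D$-modules (if $\on{char}k=0$) or for ind-constructible $\overline{\mathbb Q}_\ell$-sheaves, with $\ell\ne\on{char}k$. It is extended to stacks by limits along $!$-pullbacks. A $D$-module is called constructible if it is locally bounded and holonomic. We ignore Tate twists. We write $\otimes$ for the $!$-tensor product and $\omega$ for its unit.

All our pushforwards are along quasi-compact maps whose fibers have unipotent stabilizers. They are therefore continuous, and satisfy the projection formula and base change for $!$-pullbacks.

\subsubsection{}
A smooth map $\pi$ of this kind is \emph{contractible} if the unit $\id\to\pi_*\pi^![-2\dim\pi]$ is an isomorphism. This can be checked over the strata of a stratification of the target. It holds for iterated torsors under vector bundles, and under quotient stacks $[V^1/V^0]$ of vector bundles.

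\subsection{Reductions to the Borel subgroup}

\subsubsection{}
Put $\fg':=\Lie[G,G]$ and $\fn':=\Lie N'$. By the assumption on the characteristic, $\fg'=\Lie G_\ad$ is a direct summand of $\fg$. We identify it with its dual by an invariant form.

A $B$-bundle gives a line bundle $\cL_\chi$ for every character $\chi$ of $T$. It has \emph{type} $\lambda$ if $\deg\cL_\chi=-\la\chi,\lambda\ra$ for all $\chi$. The class of $\lambda$ in $\pi_1(G)$ determines a component of $\Bun$. We write $\nu\le\lambda$ if $\lambda-\nu$ is a sum of positive coroots.

\subsubsection{}
Let $\p:\cB^\lambda\to\Bun$ be the pullback, to that component, of Drinfeld's compactification of $\Bun_B^\lambda$ \cite{BG}. The map $\p$ is projective. A point of $\cB^\lambda$ consists of a bundle $P$, a $B$-reduction $P_B$ of some type $\nu\le\lambda$, and a defect divisor of degree $\lambda-\nu$. We stratify $\cB^\lambda$ by $\nu$. Over a stratum, the reductions $P_B$ form a family.

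The open stratum $\cB^{\lambda,\circ}$ is smooth and irreducible, of dimension $\dim\Bun+n(\lambda)$, where
\begin{equation}\label{eq:n}
n(\lambda):=\sum_{\alpha>0}\big(\la\alpha,\lambda\ra+1-g\big).
\end{equation}
For $\nu\le\lambda$, adding a defect at a fixed point of $X$ gives a map $\cB^\nu\to\cB^\lambda$ which does not change $(P,P_B)$.

\subsection{Separated open substacks}

\begin{defn}\label{def:sep}
A nonempty quasi-compact open substack $U$ of a component of $\Bun$ is \emph{$E$-separated} if the following conditions hold.
\begin{itemize}
\item[(i)] $H^0(X,\fg'_P(-E))=0$ for all $P\in U$.
\item[(ii)] Let $R$ be a discrete valuation ring with fraction field $K$, and let $P,P'\in U(R)$. Let $\psi$ be an isomorphism of the associated $G_\ad$-bundles over $X_K$. If $\psi|_{E_K}$ extends to an isomorphism over $E_R$, then $\psi$ extends to an isomorphism over $X_R$.
\end{itemize}
\end{defn}

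In characteristic zero and genus $\ge2$, stable $G_\ad$-bundles form a separated Deligne--Mumford stack \cite[Section II]{Fa}. Hence the stable locus is $E$-separated for all $E$.

For an integer $M$, let $U_M$ be the locus, in a given component, where all Harder--Narasimhan slopes of $\fg'_P$ lie in $[-M,M]$. These open substacks are quasi-compact and exhaust the component. They are nonempty for $M\ge1$.

\begin{lem}\label{lem:UM}
If $\deg E>2M$, every nonempty open substack of $U_M$ is $E$-separated.
\end{lem}

\begin{proof}
Condition (i) is clear. For (ii), view $\psi$ as a map $\fg'_P\to\fg'_{P'}$. If it had a pole along the special fiber, its leading term would be a nonzero map $\fg'_P\to\fg'_{P'}(-E)$ on that fiber. This is impossible for reasons of slope. The same applies to $\psi^{-1}$. We conclude because $G_\ad$ is closed in $GL(\fg')$.
\end{proof}

\section{Definition of the truncated Whittaker category}\label{sec:wh}

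\subsection{Integration along lattices}

\subsubsection{}
Let $S$ be a reduced stack with a map $y:S\to\cB^\lambda$. A \emph{lattice} over $S$ is a vector bundle $\fu$ on $X\times S$, with a map $\fu\to\fg'_P(-D)$, such that:
\begin{itemize}
\item the map is injective on each fiber $X\times s$, and its image is closed under the bracket;
\item at the generic point of each fiber, the image is $\fn'_{P_B}$.
\end{itemize}
If $S$ maps to one stratum, there is a largest lattice, $\fu^\sat:=\fn'_{P_B}(-D)$.

\subsubsection{}
The Baker--Campbell--Hausdorff formula makes $\fu$ into a smooth unipotent group scheme $\bU$ over $X\times S$. In our characteristics there is a $G$-equivariant exponential map from the nilpotent cone to $G$, which on $\Lie N$ is an isomorphism onto $N$ for this group law \cite[Section 2]{BDP}. It gives a homomorphism $\bU\to\on{Aut}(P)$ which preserves the level structure and the Pl\"ucker data. Indeed, these assertions can be checked on the dense open subset of $X\times S$ where $\fu=\fn'_{P_B}$.

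Let $\pi:\cN_\fu\to S$ be the stack of $\bU$-torsors, and let $\sigma:S\to\cN_\fu$ be the trivial torsor. The stack $\cN_\fu$ is algebraic \cite{HR}, and $\pi$ is smooth of relative dimension $m=-\chi(X,\fu)$. Twisting by a torsor defines a map $\act:\cN_\fu\to\cB^\lambda$ with $\act\circ\sigma=y$. We set
\[
\Int_\fu:\Shv(\cB^\lambda)\to\Shv(S),\qquad\Int_\fu(\cG):=\pi_*\act^!\cG[-2m].
\]
This functor commutes with $!$-pullback in $S$.

\begin{lem}\label{lem:lattice}
The map $\pi$ is contractible. If $S$ maps to one stratum, then $\cN_\fu\to\cN_{\fu^\sat}$ is contractible as well, so that $\Int_\fu\simeq\Int_{\fu^\sat}$.
\end{lem}

\begin{proof}
We are free to stratify $S$. Choose a central filtration of $\fn'$ by $B$-stable ideals whose subquotients are root spaces. After stratifying, it induces a filtration of $\fu$ whose subquotients are line bundles $\fu_\alpha\subseteq\cL_\alpha(-D)$. Then $\pi$ is an iterated torsor under the stacks $R\Gamma(X,\fu_\alpha)[1]$. The second map is an iterated torsor under the vector bundles $H^0(X,\cL_\alpha(-D)/\fu_\alpha)$.
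\end{proof}

\subsection{The averaging functor}

\begin{defn}
An object $\cG\in\Shv(\cB^\lambda)$ is \emph{Whittaker} if, for every stratum $S$, the object $\act^!\cG$ on $\cN_{\fu^\sat}$ lies in the essential image of $\pi^!$. These objects form the full subcategory $\Wh^\lambda$.
\end{defn}

\begin{prop}\label{prop:Av}
The inclusion $\Wh^\lambda\subseteq\Shv(\cB^\lambda)$ has a continuous right adjoint $\Av$, which preserves constructibility. For every lattice $\fu$, the counit induces an isomorphism $\Int_\fu(\Av\,\cG)\to\Int_\fu(\cG)$.
\end{prop}

\begin{proof}
Let $x\in X-D$, with completed local ring $O_x$, local field $F_x$ and parameter $t$. Let $\cB_{x,c}\subseteq\cB^\lambda$ be the open substack where the defect avoids $x$ and has total degree at most $c$. These substacks cover $\cB^\lambda$, and each meets finitely many strata.

The subgroup $N'_r:=\on{Ad}(t^{-r\check\rho})N'(O_x)$ of $N'(F_x)$ is normalized by $B(O_x)$. Regluing at $x$ by elements of $N'_r$ therefore defines a groupoid
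\[
\mathsf s,\mathsf t:\cR_r\rightrightarrows\cB_{x,c}.
\]
The maps $\mathsf s$ and $\mathsf t$ are smooth, and their fibers are the affine space $N'_r/N'(O_x)$. So the $\cR_r$-equivariant sheaves form a full subcategory, whose inclusion has the right adjoint $\Av_r:=\mathsf s_*\mathsf t^![-2\dim\mathsf s]$.

Take $r$ so large that, on all the strata meeting $\cB_{x,c}$,
\begin{equation}\label{eq:approx}
H^1\big(X,\cL_\alpha(-D+r\on{ht}(\alpha)x)\big)=0\quad\text{for every root $\alpha$ of $N'$.}
\end{equation}
Let $S\subseteq\cB_{x,c}$ be a stratum, and let $\bU_r$ be obtained from $\bU^\sat$ by enlarging it to $N'_r$ at $x$. Then $\mathsf s^{-1}(S)$ classifies $\bU^\sat$-torsors with a trivialization of the induced $\bU_r$-torsor. By \eqref{eq:approx}, the map $\mathsf s^{-1}(S)\to\cN_{\fu^\sat}$ is an iterated torsor under vector bundles.

It follows that the $!$-restriction of $\Av_r\cG$ to $S$ is $\Int_{\fu^\sat}(\cG)$, and that $\cG$ is $\cR_r$-equivariant if and only if it is Whittaker. Thus $\Av_r$ is the required right adjoint over $\cB_{x,c}$. The same holds over intersections of these open substacks, because they are stable under the groupoids. Hence the functors $\Av_r$ glue.

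By Lemma \ref{lem:lattice}, the last assertion reduces to the case of $\fu^\sat$ over a stratum. There it follows from $\Av_r\Av_r\simeq\Av_r$.
\end{proof}

\subsubsection{}
We now define $\coeff^\lambda:=\Av\circ\p^!$. As $\p$ is proper, its left adjoint is $\Poinc^\lambda:=\p_*|_{\Wh^\lambda}$.

\subsection{Comparison with the extended Whittaker category}\label{ssec:compare}

Suppose that we are in the setting of \cite{Be}: $D$-modules, $D=0$, and connected center. Apply the Fourier transform of \cite[Section 4.3]{Be} to the vector group $N/N'$. It identifies $\Wh(G,\ext)$ with the category of $N'(\mathbb A)$-equivariant $D$-modules on the prestack $\Bun_G^{B\text{-gen}}$ of bundles with a generic $B$-reduction. Under this identification, $\coeff_{G,\ext}$ is pullback followed by $*$-averaging along $N'(\mathbb A)$.

By \cite[Section 6.1]{Be}, this averaging is computed on each finite-dimensional piece by a pro-unipotent group scheme. So over a stratum it is $\Int_{\fu^\sat}$. Therefore pullback along $\cB^\lambda\to\Bun_G^{B\text{-gen}}$ lands in $\Wh^\lambda$ and takes $\coeff_{G,\ext}$ to $\coeff^\lambda$: the comparison map given by adjunction is an isomorphism on each stratum. This identification is used only in Corollary \ref{cor:gln}.

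\section{Hessenberg reductions of a generic Higgs bundle}

\subsection{Statement}

Fix an admissible $E$ and an $E$-separated $U$, and put $L:=\Omega_X(E)$. By Definition \ref{def:sep}(i), the spaces $H^0(X,\fg'_P\otimes L)$ form a vector bundle $\Lambda\to U$. Its total space is irreducible.

A $B$-reduction $P_B$ is \emph{Hessenberg} for $(P,\varphi)\in\Lambda$ if $\varphi$ annihilates $\fn'_{P_B}$. Equivalently, $\varphi$ takes values in $\fb\oplus\bigoplus_i\fg_{-\alpha_i}$. Let $\Hess^\nu(P,\varphi)$ be the scheme of Hessenberg reductions of type $\nu$. Put
\[
v(\nu):=\sum_i d_i(\nu,E)-(g-1)\dim G_\ad-|R^+|\deg E .
\]

\begin{prop}\label{prop:hess}
Let $\nu$ lie over the component of $U$. For $(P,\varphi)$ in a dense open subset of $\Lambda$, the scheme $\Hess^\nu(P,\varphi)$ is empty if $\nu$ is not $E$-large. If $\nu$ is $E$-large, it is nonempty of dimension at most $v(\nu)$.
\end{prop}

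The statement depends only on the adjoint bundle, the map $\Bun\to\Bun_{G_\ad}$ is smooth, and everything is a product over the simple factors. So for the rest of this section we assume that $G$ is simple and adjoint and that $D=0$. We may also assume that $k$ is uncountable. We write $d_i:=d_i(\nu,E)$ and
\[
b:=(g-1)\dim G+|R^+|\deg E .
\]

\subsection{Recollections on the Hitchin fibration}

\subsubsection{}
Let $\cH$ be the stack of $L$-valued Higgs bundles, and let $A=\bigoplus_jH^0(X,L^{e_j+1})$ be the Hitchin base, where the $e_j$ are the exponents. Let $A^\diamond\subseteq A$ be the open subset where the discriminant has only simple zeros, and let $\cH^\diamond$ be its preimage.

The set $A^\diamond$ is nonempty. Indeed, $\deg L^{e_j+1}\ge2g$, so these line bundles are globally generated and separate $1$-jets at all but finitely many points. The discriminant is a reduced polynomial on $\ft/W$. So a multiple zero at $x$ is a condition of codimension $2$ for almost all $x$, and of codimension $\ge1$ for the remaining ones.

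For $a\in A^\diamond$, the cameral curve $\widetilde X_a$ is smooth. It is also connected, since the pushforward of its structure sheaf to $X$ is filtered by one copy of $\cO_X$ and by negative powers of $L$.

\subsubsection{}
Let $J_a$ be the regular centralizer group scheme, and let $\cP_a$ be the stack of $J_a$-torsors. We use the following facts for $a\in A^\diamond$, taken from \cite[Sections 3.7--3.9, 4.3, 4.7, 4.10, 4.13]{Ng}. Since $G$ is adjoint, no square root of $L$ is needed to define the Kostant section.
\begin{itemize}
\item[(H1)] Every Higgs bundle with invariant $a$ is everywhere regular. The fiber $\cH_a$ is a $\cP_a$-torsor, trivialized by the Kostant Higgs bundle. The map $\cH^\diamond\to A^\diamond$ is smooth.
\item[(H2)] $\Lie J_a\simeq\bigoplus_jL^{-e_j}$. Hence $\cP_a$ is a Deligne--Mumford stack of dimension $\sum_j(e_j\deg L+g-1)=b$.
\item[(H3)] For every $x\in X$, the group $J_a(F_x)/J_a(O_x)$ is zero-dimensional, and so has countably many points.
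\item[(H4)] If $\deg L>2g$, the map $\pi_0(\cH_a)\to\pi_1(G)$ is bijective.
\end{itemize}

\begin{lem}\label{lem:irred}
The part $\cH^\diamond_U$ of $\cH^\diamond$ lying over the component of $U$ is irreducible of dimension $\dim A+b$, and it meets $\Lambda$.
\end{lem}

\begin{proof}
Modifying the Kostant Higgs bundle by cocharacters of $J_a$, at a point where $a$ is regular semisimple, we reach every component of $\Bun_G$. So $\cH_U^\diamond$ is nonempty, and its dimension is given by (H1) and (H2).

In characteristic zero, the part of $\cH$ over a component of $\Bun_G$ is irreducible. This follows from \cite[Proposition 2.1.2]{BD} for $E=0$, and is \cite[Proposition 3.2]{Ar} for $E\neq0$. Both $\Lambda$ and $\cH^\diamond_U$ are open in it.

In positive characteristic we have $\deg E\ge4$, so $\cH^\diamond_U$ is irreducible by (H1) and (H4). The component of $U$ contains a bundle $P_0$ induced from a $T$-bundle with all $\deg\cL_\alpha\in\{-1,0,1\}$. Then $\fg_{P_0}\otimes L$ has no $H^1$ and separates $1$-jets. The discriminant is reduced on $\fg$, so the count above shows that a generic section lies in $\cH^\diamond$. Thus $\cH_U^\diamond$ meets the vector bundle of Higgs fields over $\{P:H^1(\fg_P\otimes L)=0\}$, in which $\Lambda$ is dense.
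\end{proof}

\subsection{The proof of Proposition \ref{prop:hess}}

Let $\cM^\nu\to\cH^\diamond_U$ be the stack of Higgs bundles with a Hessenberg reduction of type $\nu$. It is of finite type.

\subsubsection{An upper bound}
A point of $\cM^\nu$ has components $c_i\in H^0(X,\cL_{\alpha_i}^{-1}\otimes L)$, and this line bundle has degree $d_i$. If some $c_i$ vanished, $\varphi$ would preserve a proper parabolic reduction, and $\widetilde X_a$ would be reducible. So all the $c_i$ are nonzero. In particular, $\cM^\nu$ is empty unless all $d_i\ge0$.

Taking the invariant of $\varphi$ and the divisors of the $c_i$ gives a map
\[
\cM^\nu\longrightarrow A^\diamond\times\prod_iX^{(d_i)}.
\]
Let $f$ be the sum of the negative simple root vectors. By Kostant's theorem (see \cite{Ri} for positive characteristic), $N$ acts freely on $f+\fb$, with the Kostant slice as a cross-section. Hence, away from the zeros of the $c_i$, the triple $(P,\varphi,P_B)$ is isomorphic to the Kostant triple with the same invariant $a$.

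By (H1), the triple is therefore determined by a point of $\prod_xJ_a(F_x)/J_a(O_x)$, where $x$ runs through these zeros. By (H3), the fibers of our map are countable, and so they are finite. We obtain
\begin{equation}\label{eq:upper}
\dim\cM^\nu\le\dim A+\sum_id_i .
\end{equation}

\subsubsection{Elementary modifications}
The Kostant triple has $d_i=0$ for all $i$. Let $x$ be a point where $a$ is regular semisimple. On the disc at $x$, the centralizer of $\varphi$ is a maximal torus $T'$. Let $\gamma$ be a cocharacter of $T'$ conjugate to the fundamental coweight $\check\varpi_i$. Modifying $P$ by $\gamma(t)$ gives a new Higgs bundle, and $P_B$ induces a Hessenberg reduction of it. We claim that the type increases by $\check\varpi_i$.

First, $P_B$ is opposite at $x$ to every Borel subgroup containing $T'$. Indeed, suppose that a Borel subalgebra contains an element of $f+\fb$. After conjugating by $N$ it contains $\ft$. It then contains all the negative simple root spaces, so it is $\fb^-$.

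Choose a Borel subgroup containing $T'$ for which $\gamma$ is antidominant. Trivialize $P$ on the disc so that this subgroup is $B^-$ and the reduction $P_B$ is $B$. Then $\gamma=u\check\varpi_iu^{-1}$ with $u\in N^-(O_x)$. Since $\check\varpi_i$ is dominant,
\[
\gamma(t)G(O_x)=u\,t^{\check\varpi_i}G(O_x)=t^{\check\varpi_i}G(O_x).
\]
So $\cL_\alpha$ is replaced by $\cL_\alpha(-\la\alpha,\check\varpi_i\ra x)$, as claimed.

\subsubsection{Existence}
Suppose that all $d_i\ge0$ and that $\sum d_i\ge b$. Fix $a\in A^\diamond$. For each $i$, perform $d_i$ modifications conjugate to $\check\varpi_i$, all at distinct points. This gives points of $\cM^\nu$.

As the pairs $(x,\gamma)$ move, we obtain a map to $\cH_a\simeq\cP_a$. Its derivative along one of the points is, up to sign, the class of $d\gamma/t$ in $H^1(X,\Lie J_a)$. By Serre duality, this class is the functional $\xi\mapsto\la\xi(x),d\gamma\ra$ on $H^0(X,(\Lie J_a)^\vee\otimes\Omega_X)$.

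The group $W$ acts irreducibly on $\ft$, so each orbit $W\check\varpi_i$ spans $\ft$. Hence, for any $i$ and any $\xi\ne0$, some such functional with $\gamma$ conjugate to $\check\varpi_i$ does not vanish on $\xi$, and $x$ can be taken outside any given finite set. We can therefore choose the first $b$ pairs one at a time so that their functionals are linearly independent. Our map is then smooth at the chosen point.

Thus the image of $\cM^\nu$ has dimension $b$ in every fiber $\cH_a$. By Lemma \ref{lem:irred}, it is dense in $\cH_U^\diamond$.

\subsubsection{}
If $\nu$ is not $E$-large, then by \eqref{eq:upper} the map $\cM^\nu\to\cH_U^\diamond$ is not dominant. If $\nu$ is $E$-large, it is dominant, and by \eqref{eq:upper} its generic fiber has dimension at most $\sum d_i-b=v(\nu)$. By Lemma \ref{lem:irred}, this proves Proposition \ref{prop:hess}. \qed

\section{The inversion formula}

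We return to general $G$ and $D$, and prove Theorem \ref{thm:main}(a). Only finitely many $E$-large coweights are $\le\lambda$. Let $\nu$ be a minimal one.

\subsection{A compactification carrying a lattice}

\subsubsection{}
Over $\cB^{\nu,\circ}|_U$ we have the subbundle $\fn'_{P_B}\subseteq\fg'_P$. Let $\on{Quot}\to U$ be the relative Quot scheme of subsheaves of $\fg'_P$ with the same rank and degree. Define $\cY$ as the reduced closure of $\cB^{\nu,\circ}|_U$ in $\cB^\nu|_U\times_U\on{Quot}$. It comes with maps
\[
y:\cY\to\cB^\nu\to\cB^\lambda,\qquad q:\cY\to U,
\]
and $q$ is projective.

The map $\cY\to\cB^\nu|_U$ is an isomorphism over $\cB^{\nu,\circ}|_U$, and this substack is nonempty by Proposition \ref{prop:hess}. So $\cY$ is irreducible of dimension $\dim U+n(\nu)$.

\subsubsection{}
Let $\fu_0\subseteq\fg'_P$ be the universal subsheaf on $X\times\cY$. It is a vector bundle, and it is injective on each fiber. The quotient $\fg'_P/\fu_0$ is flat over the reduced stack $\cY$, so $\fu_0$ is closed under the bracket by density.

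Consider the open subset of $X\times\cY$ where there is no defect and $\fu_0$ is a subbundle. It meets every fiber, and on it $\fu_0=\fn'_{P_B}$, again by density. Therefore $\fu:=\fu_0(-E)$ is a lattice over $\cY$.

By Definition \ref{def:sep}(i), $\fu$ has no sections on any fiber. So $\cE:=R^1\mathrm{pr}_{\cY,*}\fu$ is a vector bundle, of rank
\[
m=\sum_{\alpha>0\text{ not simple}}\big(\la\alpha,\nu\ra+g-1+\deg E\big).
\]
Comparing with \eqref{eq:n}, we find
\begin{equation}\label{eq:v}
n(\nu)-m=v(\nu)=:v\ge0 .
\end{equation}
Let $\cN^\circ\subseteq\cN_\fu$ be the open substack where the twisted bundle lies in $U$. It contains $\sigma(\cY)$.

\begin{lem}\label{lem:closed}
The map $\sigma:\cY\to\cN^\circ$ is a regular closed embedding with normal bundle $\cE$.
\end{lem}

\begin{proof}
The fiber of $\sigma$ over a torsor $\cQ$ is the scheme of sections of $\cQ$. Since $H^0(X,\fu)=0$ on fibers, $\sigma$ is a monomorphism.

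We check the valuative criterion of properness. Let $\cQ$ be a point of $\cN^\circ$ over a discrete valuation ring $R$, and let $z$ be a section of $\cQ$ over $X_K$. Then $z$ gives an isomorphism between $P$ and its twist $P^\cQ$ over $X_K$. The group scheme $\bU$ acts trivially on $P$ along $E$, so this isomorphism extends over $E_R$. By Definition \ref{def:sep}(ii), the induced isomorphism of $G_\ad$-bundles extends over $X_R$.

Near the generic point of the special fiber, $\bU=N'_{P_B}$ is a closed subgroup of the automorphism group of the $G_\ad$-bundle. So $z$ extends over that point. As $\cQ$ is affine over the regular surface $X_R$, the section $z$ extends everywhere.

Thus $\sigma$ is a closed embedding. It is a section of a smooth map, whose relative tangent complex along $\sigma$ is $R\mathrm{pr}_{\cY,*}\fu[1]=\cE$.
\end{proof}

\subsection{The Gysin map}

\subsubsection{}
By Lemma \ref{lem:closed}, the trace map and the Thom class give maps
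\[
\sigma_*\omega_\cY\longrightarrow\omega_{\cN^\circ}\longrightarrow\sigma_*\omega_\cY[2m],
\]
whose composite is multiplication by the Euler class $\on{eu}(\cE)$. Tensor them with $\act^!\cG$, push forward to $\cY$, and shift by $-2m$. We obtain maps, natural in $\cG\in\Shv(\cB^\lambda)$,
\begin{equation}\label{eq:gysin}
y^!\cG[-2m]\longrightarrow\Int^\circ_\fu(\cG)\longrightarrow y^!\cG ,
\end{equation}
again with composite $\on{eu}(\cE)$. Here $\Int_\fu^\circ$ is defined like $\Int_\fu$, with $\cN^\circ$ in place of $\cN_\fu$. Let $\kappa_\cG$ be the composite $\Int_\fu(\cG)\to\Int^\circ_\fu(\cG)\to y^!\cG$.

If $\cG$ is Whittaker, then $\kappa_\cG$ is an isomorphism. Indeed, this can be checked over the strata of $\cY$. There $\act^!\cG$ is pulled back along the contractible map $\pi$, and $\kappa_\cG$ is inverse to the unit.

\begin{prop}\label{prop:gysin}
For $\cF\in\Shv(U)$ there is a natural map
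\[
q^!\cF[-2m]\longrightarrow y^!\coeff_U^\lambda(\cF)
\]
whose composite with the map $y^!\coeff^\lambda_U(\cF)\to q^!\cF$ given by the counit of $\Av$ is $\on{eu}(\cE)$.
\end{prop}

\begin{proof}
Put $\cG:=\p^!j_*\cF$, so that $y^!\cG=q^!\cF$. By base change, $\act^!\cG$ is the $*$-extension of its restriction to $\cN^\circ$. Hence $\Int_\fu(\cG)=\Int^\circ_\fu(\cG)$. The required map is
\[
y^!\cG[-2m]\longrightarrow\Int_\fu(\cG)\xleftarrow{\ \simeq\ }\Int_\fu(\Av\,\cG)\xrightarrow[\kappa]{\ \simeq\ }y^!\Av\,\cG .
\]
The first arrow is that of \eqref{eq:gysin}, and the second is an isomorphism by Proposition \ref{prop:Av}. By naturality of $\kappa$, the composite with $y^!\Av\,\cG\to y^!\cG$ is the composite in \eqref{eq:gysin}.
\end{proof}

\subsection{The Euler number}

\subsubsection{}
Let $\eta$ be the first Chern class of a $q$-ample line bundle. By \eqref{eq:v}, the class $\eta^v\cap[\cY]$ lies in Borel--Moore homology of degree $2(\dim U+m)$. As $U$ is smooth, it is a map $\omega_U\to q_*\omega_\cY[-2m]$.

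Tensor this map with $\cF$, apply Proposition \ref{prop:gysin}, and then use the trace of the proper map $\cY\to\cB^\lambda|_U$. We get a natural transformation
\[
s':\cF\longrightarrow q_*q^!\cF[-2m]\longrightarrow q_*y^!\coeff^\lambda_U(\cF)\longrightarrow\Poinc^\lambda_U\coeff_U^\lambda(\cF).
\]
By Proposition \ref{prop:gysin}, $\varepsilon^\lambda_U\circ s'$ is multiplication by the class $q_*(\on{eu}(\cE)\,\eta^v\cap[\cY])\in H^0(U)$. Since $U$ is connected, this class is a scalar $\mathsf d$. It can be computed on the fiber over any $P$ near which $q$ is flat:
\[
\mathsf d=\int_{\cY_P}\on{eu}(\cE)\,\eta^v .
\]

\begin{prop}\label{prop:degree}
We have $(-1)^m\mathsf d>0$.
\end{prop}

\begin{proof}
Only finitely many types $\nu'\le\nu$ occur over $U$. Choose $(P,\varphi)\in\Lambda$ so that $q$ is flat near $P$ and Proposition \ref{prop:hess} applies to all of them. Then $\cY_P$ is projective of pure dimension $n(\nu)$.

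By Serre duality, the fibers of $\cE^\vee$ are the spaces $H^0(X,\fu_0^\vee\otimes L)$. So $\varphi$ restricts to a section of $\cE^\vee$ over $\cY_P$. This section vanishes at a point exactly when the underlying reduction $P_B$ is Hessenberg.

At a point outside $\cB^{\nu,\circ}$, the reduction $P_B$ has type $\nu'<\nu$. By the minimality of $\nu$, such a $\nu'$ is not $E$-large, so $P_B$ is not Hessenberg. The zero locus is therefore $\Hess^\nu(P,\varphi)$. It is nonempty, and its dimension is at most $v=n(\nu)-m$.

It follows that $\on{eu}(\cE^\vee)\cap[\cY_P]$ is represented by a nonzero effective cycle of dimension $v$ \cite[Proposition 14.1]{Fu}. Its degree with respect to the ample class $\eta$ is positive.
\end{proof}

The transformation $s:=\mathsf d^{-1}s'$ is an inversion formula. This proves Theorem \ref{thm:main}(a). \qed

\section{Optimality and consequences}

\subsection{The proof of Theorem \ref{thm:main}(b)}

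\subsubsection{}
Now $E=D$, and no $\nu\le\lambda$ is $D$-large. By Proposition \ref{prop:hess}, there is a point $(P,\varphi)\in\Lambda$ with $\varphi\ne0$ and with no Hessenberg reduction of type $\le\lambda$. We view $\varphi$ as a cotangent vector to $\Bun$ at $P$.

Let $\cF$ be the pushforward of the dualizing sheaf of the residual gerbe at $P$, and put $\cG:=\coeff^\lambda_U(\cF)$. Both are constructible, and regular in the $D$-module case.

Choose a smooth chart $V\to U$ and a point $z\in V$ over $P$. Near $z$, the preimage of the gerbe is a smooth subvariety, and $\varphi$ is conormal to it. So we can choose a function $\phi$ near $z$ which vanishes on this subvariety and has $d\phi_z=\varphi$. The vanishing cycles $\Phi_\phi(\cF)$ are then nonzero at $z$.

It suffices to show that $\Phi_\phi(\p_*\cG)$ is zero at $z$. Since $\p$ is proper, this follows from the next lemma. Below we omit pullbacks to the chart from the notation.

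\begin{lem}
The sheaf $\Phi_{\phi\circ\p}(\cG)$ vanishes at every point $w\in\cB^\lambda\times_{\Bun}V$ over $z$.
\end{lem}

\begin{proof}
Choose $x,c,r$ as in the proof of Proposition \ref{prop:Av}, with $w$ lying over $\cB_{x,c}$. Put $\cB_V:=\cB_{x,c}\times_{\Bun}V$. Pulling $\cR_r$ back to $V$ on both sides gives smooth maps $\mathsf s,\mathsf t:\cR_V\to\cB_V$, and $\mathsf s^!\cG\simeq\mathsf t^!\cG$.

Consider the tangent space to the fiber of $\mathsf s$ at the unit arrow of $w$. By \eqref{eq:approx}, its image in $H^1(X,\fg_P(-D))$ under $\p\circ\mathsf t$ is the image of $H^1(X,\fn'_{P_B}(-D))$. The reduction $P_B$ is not Hessenberg, so by Serre duality $\varphi$ is nonzero on this image. Therefore
\[
(\mathsf s,\ \phi\circ\p\circ\mathsf t):\cR_V\longrightarrow\cB_V\times\mathbb A^1
\]
is smooth at the unit arrow of $w$.

The sheaf $\mathsf t^!\cG\simeq\mathsf s^!\cG$ is the pullback of $\cG\boxtimes\omega_{\mathbb A^1}$ along this map. The latter has no vanishing cycles with respect to the projection to $\mathbb A^1$. We conclude because vanishing cycles commute with smooth pullback.
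\end{proof}

This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{The proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:gln}]
By the main theorem of \cite{Be}, the given morphism is $\coeff_{G,\ext}(j_*u)$ for a unique $u:\cF_1\to\cF_2$. By Section \ref{ssec:compare}, its restriction to $\cB^\lambda$ is $\coeff^\lambda_U(u)$. Now apply \eqref{eq:recover}.
\end{proof}

\subsubsection{}
Recall that $\cF\in\Shv(\Bun)$ is \emph{cuspidal} if its constant terms vanish. That is, for every family of reductions to a proper parabolic subgroup, the integral of $\cF$ over the stack of torsors under the level $D$ subgroup of the unipotent radical is zero. The next lemma is an explicit form of a well-known fact; compare \cite{DG}.

\begin{lem}\label{lem:cusp}
Let $M=(h-1)(2gh+\deg D)$. On each component, a cuspidal sheaf is the $*$-extension of its restriction to $U_M$.
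\end{lem}

\begin{proof}
Given $P$, choose a $B$-reduction that maximizes $\sum_{\alpha>0}\deg\cL_\alpha$. Riemann--Roch, applied inside each minimal parabolic subgroup, gives $\deg\cL_{\alpha_i}\ge-2g$ for all $i$. Put $C:=2g(h-1)-2+\deg D$.

If $\deg\cL_{\alpha_i}\le C$ for all $i$, then $|\deg\cL_\alpha|\le M$ for all roots $\alpha$, and so $P\in U_M$.

Otherwise $\deg\cL_{\alpha_i}>C$ for some $i$. Every root $\alpha$ in the unipotent radical of the corresponding maximal parabolic subgroup then satisfies
\[
\deg\cL_\alpha>C-2g(h-2)=2g-2+\deg D .
\]
So $H^1(X,\cL_\alpha(-D))=0$, and the relevant stack of torsors is the classifying stack of a unipotent group. Over the stack of $B$-reductions of this type, the constant term of $\cF$ is thus the pullback of $\cF$, which must vanish.

The images of these stacks cover the complement of $U_M$, and locally finitely many of them suffice. Hence the $!$-restriction of $\cF$ to this complement is zero.
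\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cusp}]
If $U_M$ is empty there is nothing to prove, by Lemma \ref{lem:cusp}. Otherwise $U:=U_M$ is $E$-separated by Lemma \ref{lem:UM}. The divisor $E$ is admissible, since $\deg E\ge4$.

By Lemma \ref{lem:cusp}, a cuspidal sheaf $\cF$ equals $j_*j^*\cF$, so $\coeff^\lambda(\cF)=\coeff^\lambda_U(j^*\cF)$. By Theorem \ref{thm:main}(a), $j^*\cF$ is naturally a direct summand of $j^*\p_*\coeff^\lambda(\cF)$. This gives conservativity and the splitting on $\on{Hom}$ complexes. The last assertion follows because $\coeff^\lambda$, $\p_*$, $j^*$, $j_*$ and passage to direct summands all preserve constructibility.
\end{proof}

\end{document}
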